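\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\TP}{\mathrm{TP}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\gch}{\textsf{\textup{GCH}}}
\newcommand{\sch}{\textsf{\textup{SCH}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
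\newtheorem{remark}[theo]{Remark}
\newtheorem{convention}[theo]{Convention}

\title[The tree property at both successors of a singular]{A short proof of the tree property at both successors of a singular cardinal with an arbitrary gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E35. Secondary: 03E04, 03E05, 03E55.}

\begin{document}

\begin{abstract}
Let $\kappa$ be supercompact and let $\mu<\kappa$ be regular. From $\mu$ further supercompact cardinals and a weakly compact cardinal above them, Poveda forced $\kappa$ to be a strong limit cardinal of cofinality $\mu$ with $2^\kappa$ arbitrarily large, with $\TP(\kappa^+)$ and $\TP(\kappa^{++})$, and with a very good scale and a bad scale. We give a short proof of this theorem. Its main ingredient is a combinatorial criterion for a Prikry-type poset to force the tree property. The criterion replaces the arguments of Neeman and Sinapova for $\TP(\kappa^+)$ and treats all cofinalities at once.
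\end{abstract}

\maketitle

\section{Introduction}

A regular cardinal $\theta$ has the tree property, in symbols $\TP(\theta)$, when every tree of height $\theta$ with levels of size less than $\theta$ has a cofinal branch. A counterexample is a $\theta$-Aronszajn tree. Mitchell \cite{Mit} showed how to obtain the tree property at the double successor of a regular cardinal, by adding Cohen sets while collapsing a weakly compact cardinal. Abraham \cite{Abr} analysed this forcing as a projection of the product of a Cohen poset and a closed poset of terms.

Near a singular strong limit cardinal $\kappa$ the problem is harder, because $\TP(\kappa^{++})$ requires $\sch$ to fail at $\kappa$. Cummings and Foreman \cite{CF98} obtained $\TP(\kappa^{++})$ by inserting Prikry forcing into Mitchell's poset. Larger values of $2^\kappa$ were reached in \cite{FHS} and, for uncountable cofinalities, in \cite{GP}. As for the first successor, Neeman \cite{Nee} proved that $\TP(\kappa^+)$ is consistent with the failure of $\sch$, using the forcing of Gitik and Sharon \cite{GS} and the method of Magidor and Shelah \cite{MS}. Sinapova \cite{Sin08,Sin12} extended both the forcing and Neeman's theorem to uncountable cofinalities. Building on work of Unger \cite{Ung13}, she then obtained $\TP(\kappa^+)$ and $\TP(\kappa^{++})$ together in countable cofinality \cite{Sin16}; see also \cite{SU}. Poveda \cite{Pov} joined these lines of work in the theorem that we reprove here.

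\begin{theo}[Main Theorem]\label{main}
Let $\mu$ be an infinite regular cardinal and $\langle\kappa_\xi\mid\xi<\mu\rangle$ an increasing continuous sequence of cardinals above $\mu$, with supremum $\varepsilon$. Suppose that $\kappa:=\kappa_0$ and all the $\kappa_{\xi+1}$ are supercompact, that $\lambda>\varepsilon$ is weakly compact, and that $\gch_{\geq\kappa}$ holds. Let $\Theta\geq\lambda$ be a cardinal with $\cof(\Theta)>\kappa$. Then some generic extension satisfies the following.
\begin{enumerate}
\item $\kappa$ is a strong limit cardinal of cofinality $\mu$.
\item $\kappa^+=(\varepsilon^+)^V$, $\kappa^{++}=\lambda$, and cardinals and cofinalities ${\geq}\lambda$ are preserved.
\item $2^\kappa=\Theta$ if $\cof^V(\Theta)>\varepsilon$, and $2^\kappa=\Theta^+$ otherwise.
\item $\TP(\kappa^+)$ and $\TP(\kappa^{++})$.
\item $\kappa$ carries a very good scale and a bad scale.
\end{enumerate}
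\end{theo}

\begin{remark}\label{konig}
In \cite{Pov} clause (3) reads $2^\kappa=\Theta$, with no proviso. The proviso is necessary. If $\cof^V(\Theta)\leq\varepsilon$, as for $\Theta=\lambda^{+\kappa^+}$, then $\cof(\Theta)\leq\kappa$ in every extension satisfying (2), and K\"onig's theorem gives $2^\kappa\neq\Theta$. So we prove the statement of \cite{Pov} for every $\Theta$ for which it can hold. The second case of (3) is the first case applied to $\Theta^+$, and from now on we assume $\cof(\Theta)>\varepsilon$.
\end{remark}

Simpler treatments of the double successor are already known. Cummings, Hayut, Magidor, Neeman, Sinapova and Unger \cite{six} found one for the theorem of \cite{Sin16}. Honzik and Stejskalov\'a \cite{HS} showed that the tree property in Mitchell's model survives every $\kappa^+$-cc forcing that lies in the Cohen extension. We follow these works in keeping the Prikry-type forcing out of the collapses, and Section~\ref{double} is the argument of \cite{HS} with $\varepsilon^+$ in place of $\kappa^+$. This removes the genericity criterion, the systems of projections and the analysis of quotients of Prikry-type posets that occupy much of \cite{Pov}.

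Our contribution concerns the first successor. The known proofs first find a branch in a larger model and then pull it back. The first part, which \cite{Pov} imports from \cite{Sin12}, follows \cite{Nee}: it builds conditions by induction on their coordinates, using generic elementary embeddings and diagonal intersections. Theorem~\ref{criterion} replaces it by a direct argument from four elementary properties of the poset. We keep Neeman's three-step outline, but we treat all stems of a given length at once and different lengths independently. The induction, the embeddings and the diagonal intersections all disappear, and uncountable cofinality needs no additional argument. The second part becomes Lemma~\ref{pullback}, a short lemma about products. Its splitting idea comes from \cite{MS,Sin16,SU}, but it needs neither the auxiliary posets nor the $\dagger$-properties of \cite{Sin16,Pov}.

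In Section~\ref{overview} we recall Sinapova forcing. Section~\ref{branches} contains three branch lemmas. In Section~\ref{construction} we define the model and verify everything except (4), which is proved in Sections~\ref{double} and~\ref{first}. Apart from textbook material (see \cite{Cum}), we quote only Laver's preparation and the basic properties of Sinapova forcing listed in Theorem~\ref{sinapova}. Both are also taken as given in \cite{Pov}. Everything that we need about trees and scales is proved here.

\section{A review of Sinapova forcing}\label{overview}

Fix cardinals as in Theorem~\ref{main} and put $\delta:=\varepsilon^+$. A poset is $\theta$-closed if its decreasing sequences of length less than $\theta$ have lower bounds. ``For large $\xi$'' means for all $\xi$ in a final segment of $\mu$.

\subsection{The preparation}
If $\theta$ is supercompact and $\rho<\theta$, then some $\rho$-directed closed poset of size $\theta$ makes the supercompactness of $\theta$ indestructible under $\theta$-directed closed forcing \cite{Lav}. Iterate these posets with full support, first for $\kappa$ with $\rho=\mu^+$, and then for each $\kappa_{\xi+1}$ with $\rho=\kappa_\xi^+$. For each of these cardinals $\theta$, the iteration before its stage has size less than $\theta$, and the iteration after its stage is $\theta^+$-directed closed. Hence they all become indestructible, and $\delta$ stays regular.

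The iteration is $\mu^+$-closed and has a dense subset of size $\varepsilon^\mu=\delta$. So it preserves cardinals and cofinalities ${\geq}\delta$, $\gch_{\geq\delta}$ and the weak compactness of $\lambda$. From now on $V$ denotes the prepared model. It satisfies
\begin{equation}\label{arith}
\varepsilon^{<\mu}=\varepsilon,\qquad \varepsilon^\mu=\delta,\qquad \Theta^\varepsilon=\Theta,\qquad |\cP_\kappa(\kappa_\xi)|<\kappa_{\xi+1}.
\end{equation}

For a set of ordinals $X$ let $\bA_X:=\Add(\kappa,X)$. Let $G\subseteq\bA_\Theta$ be generic over $V$. In $V[G]$ the cardinal $\kappa$ is supercompact, \eqref{arith} still holds, and $2^\kappa=2^\varepsilon=\Theta$. We work in $V[G]$ for the rest of this section.

\subsection{The forcing}
For $x\in\cP_\kappa(\kappa_\xi)$ let $\kappa_x$ be the order type of $x\cap\kappa$. Write $x\prec y$ if $x\subseteq y$ and $|x|<\kappa_y$. Sinapova's construction provides a Mitchell-increasing sequence of normal fine measures $\cU_\xi$ on $\cP_\kappa(\kappa_\xi)$, for $\xi<\mu$, and sets $B_\xi\in\cU_\xi$ on which the earlier measures reflect coherently. For $x\in B_\xi$ the cardinal $\kappa_x$ is inaccessible and above $\mu$. For $\eta<\xi$ the reflection of $\cU_\eta$ to $x$ is a normal, $\kappa_x$-complete measure $\cU^\eta_{\xi,x}$ on $\cP_{\kappa_x}(x\cap\kappa_\eta)$.

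\begin{defi}
A condition in $\bS$ is a pair $p=(g^p,H^p)=(g,H)$ such that:
\begin{enumerate}
\item $g$ is a $\prec$-increasing function on a nonempty finite subset of $\mu$, with $g(\xi)\in B_\xi$, and $H$ is a function on $\mu\setminus\dom(g)$;
\item if $\eta>\max\dom(g)$, then $H(\eta)\in\cU_\eta$ and $H(\eta)\subseteq B_\eta$;
\item if $\eta\in\dom(H)$ and $\xi$ is the next point of $\dom(g)$ above $\eta$, then $H(\eta)\in\cU^\eta_{\xi,g(\xi)}$;
\item if $\xi\in\dom(g)$, $\eta\in\dom(H)$ and $\xi<\eta$, then $g(\xi)\prec y$ for all $y\in H(\eta)$.
\end{enumerate}
We put $q\leq p$ if $g^q\supseteq g^p$, $g^q(\xi)\in H^p(\xi)$ for $\xi\in\dom(g^q)\setminus\dom(g^p)$, and $H^q(\eta)\subseteq H^p(\eta)$ for $\eta\in\dom(H^q)$. The \emph{stem} of $p$ is $g^p$, and its \emph{length} is $\max\dom(g^p)$.
\end{defi}

The forcing was introduced in \cite{Sin08} for $\kappa_\xi=\kappa^{+\xi}$, and in \cite{Sin12} for sequences like ours. Requiring nonempty stems only passes to a dense open subset. For $\mu=\omega$ it is a presentation of the forcing of \cite{GS}.

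\begin{theo}[Sinapova \cite{Sin08,Sin12}]\label{sinapova}
Let $S\subseteq\bS$ be generic over $V[G]$.
\begin{enumerate}
\item For every $p\in\bS$ and every statement of the forcing language, some $q\leq p$ with the same stem decides the statement.
\item The stems of the conditions in $S$ form a sequence $\langle x_\xi\mid\xi<\mu\rangle$ with $\bigcup_{\xi<\mu}x_\xi=\varepsilon$.
\item In $V[G][S]$, $\kappa$ is a strong limit cardinal of cofinality $\mu$.
\item No subset is added to any $\rho<\kappa_{x_0}$. If, in $V[G]$, $\rho$ is regular and $|x_\xi|<\rho<\kappa_{x_{\xi+1}}$, then $\rho$ stays regular.
\end{enumerate}
\end{theo}

By (2), $\varepsilon$ is collapsed to $\kappa$, and every regular cardinal in $[\kappa,\varepsilon)$ gets cofinality at most $\mu$. The arguments about trees will use only the following features of $\bS$.

\begin{defi}
A \emph{poset with stems} is a poset $\bP$ in which each condition is assigned a stem, and each stem $s$ a length $\ell(s)<\mu$, so that (P1)--(P4) hold. Here $\ell(p)$ is the length of the stem of $p$, and $q\leq^*p$ means that $q\leq p$ and the two have the same stem.
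\begin{itemize}
\item[(P1)] For each $\xi<\mu$ there are fewer than $\varepsilon$ stems of length $\xi$.
\item[(P2)] Any $\mu$ or fewer conditions with the same stem have a common $\leq^*$-extension.
\item[(P3)] Two compatible conditions of length $\xi$ have a common extension of length $\xi$.
\item[(P4)] For every $p$, every statement is decided by some $q\leq^*p$.
\end{itemize}
\end{defi}

Such a poset has at most $\varepsilon$ stems, so it is $\delta$-cc. Its part below any condition is again a poset with stems.

\begin{lemma}\label{stems}
$\bS$ is a poset with stems, in $V[G]$ and in every generic extension of $V[G]$ that has no new $\varepsilon$-sequences of ordinals.
\end{lemma}

\begin{proof}
(P1) follows from \eqref{arith}, and (P2) from the $\mu^+$-completeness of the measures. For (P3), let $p,q$ have length $\xi$ and let $r\leq p,q$. Keep $r$ on the coordinates ${\leq}\xi$, and put $H^p(\eta)\cap H^q(\eta)$ on each coordinate $\eta>\xi$.

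For (P4), take an antichain $A$ that is maximal among the conditions forcing the statement. Since $|A|\leq\varepsilon$, we have $A\in V[G]$. Now apply Theorem~\ref{sinapova}(1) to ``$\dot S$ meets $\check A$''.
\end{proof}

\subsection{Transferring scales}
Write $f<^*f'$ if $f(\xi)<f'(\xi)$ for large $\xi$. A \emph{scale} at a singular cardinal $\nu$ of cofinality $\mu$ is a $<^*$-increasing cofinal sequence $\langle f_\alpha\mid\alpha<\nu^+\rangle$ in the product of an increasing $\mu$-sequence of regular cardinals with limit $\nu$. We ignore bounded sets of coordinates.

The scale is \emph{strongly increasing} on $Z$ if, for large $\xi$, the map $\beta\mapsto f_\beta(\xi)$ is strictly increasing on $Z$. A point $\alpha$ of cofinality above $\mu$ is \emph{good} if this holds for some unbounded $Z\subseteq\alpha$, \emph{very good} if it holds for a club, and \emph{bad} if it is not good. The scale is \emph{very good} if all points of cofinality above $\mu$ are very good. It is \emph{bad} if its bad points form a stationary set.

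If $\alpha$ is good, then every unbounded $Z\subseteq\alpha$ contains a witness. To see this, choose a cofinal sequence $a_i<z_i<a_{i+1}$, with $a_i$ in a given witness and $z_i\in Z$. Then keep unboundedly many $z_i$ for which the inequalities $f_{a_i}(\xi)<f_{z_i}(\xi)<f_{a_{i+1}}(\xi)$ hold from the same coordinate on.

Both of our scales come from the next lemma, which condenses arguments of \cite{GS,CF10,Sin08}.

\begin{lemma}\label{transfer}
In $V[G]$, let $\tau_\xi\in[\kappa_{\xi+1},\delta]$ be regular for $\xi<\mu$, and let $\Pi:=\prod_{\xi<\mu}\tau_\xi$. In $V[G][S]$ there are regular cardinals $\tau^*_\xi$, defined for large $\xi$ and increasing to $\kappa$, and a map $e\mapsto e^*$ from $\Pi$ to $\prod_\xi\tau^*_\xi$, such that:
\begin{enumerate}
\item if $Y\in V[G]$ is a subset of $\Pi$ of size less than $\kappa$, then for large $\xi$,
\[\forall d,e\in Y\ \bigl(d(\xi)<e(\xi)\iff d^*(\xi)<e^*(\xi)\bigr);\]
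\item the range of the map is $<^*$-cofinal.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\delta<2^\kappa<j_{\cU_\xi}(\kappa)$, each $\gamma\leq\delta$ is represented modulo $\cU_\xi$ by some $F^\gamma_\xi\colon\cP_\kappa(\kappa_\xi)\to\kappa$. Put
\[\vartheta_\xi:=F^{\tau_\xi}_\xi,\qquad \tau^*_\xi:=\vartheta_\xi(x_\xi),\qquad e^*(\xi):=F^{e(\xi)}_\xi(x_\xi).\]
By density, if $\langle A_\xi\mid\xi<\mu\rangle\in V[G]$ and $A_\xi\in\cU_\xi$, then $x_\xi\in A_\xi$ for large $\xi$. This gives $e^*(\xi)<\tau^*_\xi$ for large $\xi$ and, by $\kappa$-completeness, it gives (1).

By \eqref{arith} and \L o\'s's theorem, $\vartheta_\xi(x)$ is regular and greater than $|\cP_{\kappa_x}(x)|$ for $\cU_\xi$-almost all $x$. By normality, $\cU_{\xi+1}$-almost every $y$ satisfies $\vartheta_\xi(x)<\kappa_y$ for all $x\prec y$ in $\cP_\kappa(\kappa_\xi)$. So $|x_\xi|<\tau^*_\xi<\kappa_{x_{\xi+1}}$ for large $\xi$. These $\tau^*_\xi$ increase to $\kappa$, and they stay regular by Theorem~\ref{sinapova}(4).

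For (2), let $p$ force $\dot f\in\prod_\xi\tau^*_\xi$. For each stem $h$, with last entry $h(\xi)=x$, and each $\gamma<\vartheta_\xi(x)$, choose $q_{h,\gamma}$ with stem $h$ deciding ``$\dot f(\xi)=\gamma$''. By (P2), for each $h$ at most one $\gamma$ is decided positively. Let $b_\xi(x)$ be the strict supremum of these $\gamma$, as $h$ ranges over the stems with last entry $h(\xi)=x$. There are at most $|\cP_{\kappa_x}(x)|$ such stems, so $b_\xi(x)<\vartheta_\xi(x)$ almost everywhere. Thus $e(\xi):=[b_\xi]_{\cU_\xi}$ defines a member of $\Pi$.

Each $x$ accounts for fewer than $\kappa$ pairs $(h,\gamma)$. By normality there is therefore $p'\leq^*p$ with this property: if $\eta>\ell(p)$ and $y\in H^{p'}(\eta)$, then $y\in H^{q_{h,\gamma}}(\eta)$ for all pairs $(h,\gamma)$ with $\ell(h)<\eta$ and $h(\ell(h))\prec y$.

Suppose that $r\leq p'$ forces $\dot f(\xi)=\gamma$, where $\ell(p)<\xi\in\dom(g^r)$. Let $h:=g^r\res(\xi+1)$. Intersecting the large sets of $r$ below $\xi$ with those of $q_{h,\gamma}$ gives a common extension of $r$ and $q_{h,\gamma}$. So $q_{h,\gamma}$ decides positively, and $\gamma<b_\xi(g^r(\xi))$. Hence $p'$ forces $\dot f(\xi)<b_\xi(x_\xi)=e^*(\xi)$ for large $\xi$.
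\end{proof}

\section{Three branch lemmas}\label{branches}

\begin{convention}
A \emph{tree order} on a set of ordinals is a transitive relation $\lhd$, contained in $<$, in which the predecessors of each point are linearly ordered. When a tree has levels of size at most $\nu$, we take its level $\alpha$ to be a nonempty initial segment of $[\nu\cdot\alpha,\nu\cdot\alpha+\nu)$, and we write $\langle\alpha,\zeta\rangle$ for the node $\nu\cdot\alpha+\zeta$.
\end{convention}

The first lemma is a form of Kurepa's theorem on narrow trees.

\begin{lemma}\label{kurepa}
Let $\tau<\theta$ be regular, and let $\lhd$ be a tree order on $X\subseteq\theta$ with no antichain of size $\tau$.
\begin{enumerate}
\item There is $\rho<\theta$ such that, for each $u\in X\setminus\rho$, the points $\lhd$-above $u$ form a chain.
\item If $X$ is unbounded in $\theta$, then it contains an unbounded chain.
\end{enumerate}
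Consequently, $\tau$-cc forcing preserves $\theta$-Aronszajn trees.
\end{lemma}

\begin{proof}
If (1) fails, choose for $i<\theta$ a point $u_i$ and incomparable $v_i,w_i\rhd u_i$, so that $v_i,w_i<u_k$ whenever $i<k$. The tree $\{u_i\mid i<\theta\}$ has more than $\tau$ points and levels of size less than $\tau$, so it contains a chain of order type $\tau$. Let $u_i$ be on this chain and let $u_{i'}$ be the next point of the chain. One of $v_i,w_i$, say $v_i$, is not $\lhd$-below $u_{i'}$. Then $v_i$ is not below any point above $u_{i'}$ either. So these $v_i$ form an antichain of size $\tau$, a contradiction.

For (2), $X\setminus\rho$ has fewer than $\tau$ minimal points, so it is the union of fewer than $\tau$ chains. Finally, given a name for a cofinal branch in a $\tau$-cc poset, apply (2) to the set of nodes that some condition forces into the branch.
\end{proof}

The second lemma is Unger's extension \cite[Lemma 6]{Ung12} of a lemma of Silver.

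\begin{lemma}\label{silver}
Suppose that $\kappa<\delta<\lambda$ are regular, $2^{<\kappa}=\kappa$ and $2^\kappa\geq\lambda$. Let $\bE$ be $\delta$-cc and let $\bU$ be $\delta$-closed. Then $\bU$ adds no cofinal branch to a $\lambda$-Aronszajn tree of the extension by $\bE$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $\bE$ forces $\dot T$ to be Aronszajn and that $\bE\times\bU$ forces $\dot b$ to be a cofinal branch of it. Say that $e$ \emph{separates} $r_0$ and $r_1$ if $(e,r_0)$ and $(e,r_1)$ force distinct nodes of one level into $\dot b$. Any $e,r_0,r_1$ can be extended to achieve this. Indeed, after forcing with $\bE$, two extensions of $r_0$ must disagree about some level, since $T$ has no branch. An extension of $r_1$ deciding that level disagrees with one of them.

Repeat this, each time taking $e$ incompatible with those already used, and taking lower bounds in $\bU$ at limits. The process stops before $\delta$. So every $r\in\bU$ has two extensions that are separated by all members of a maximal antichain of $\bE$.

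Use this to build conditions $r_\sigma$ for $\sigma\in 2^{\leq\kappa}$, decreasing along each branch. Fix $\beta<\lambda$ above all the levels used for separation. After forcing with $\bE$, extend each $r_\sigma$ with $\sigma$ of length $\kappa$ to decide the node of $\dot b$ on level $\beta$. This gives $\lambda$ distinct nodes on one level, a contradiction.
\end{proof}

\begin{lemma}\label{pullback}
Suppose that $\cof(\varepsilon)=\mu<\kappa<\varepsilon=\varepsilon^{<\mu}$ and $\delta=\varepsilon^+$. Let $\bP$ be a poset with stems which forces that $\dot T$ is a tree of height $\delta$, with levels of size at most $\kappa$ and no cofinal branch. Let $\bQ$ be $\mu^+$-closed and add no $\varepsilon$-sequences of ordinals. Then $\bP\times\bQ$ forces that $\dot T$ has no cofinal branch.
\end{lemma}

\begin{proof}
Call the ground model $W$. Towards a contradiction, and working below a condition, assume that $\bP\times\bQ$ forces $\dot b$ to be a cofinal branch. For a stem $s$, say that $q\in\bQ$ \emph{$s$-splits} if there are $p_i,q_i,v_i$ for $i<\varepsilon$ such that:
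\begin{itemize}
\item $p_i$ has stem $s$, $q_i\leq q$, and $(p_i,q_i)\Vdash v_i\in\dot b$;
\item for $i\neq k$, every common extension of $p_i$ and $p_k$ forces that $v_i$ and $v_k$ are incomparable.
\end{itemize}

\begin{claim}
Every $q\in\bQ$ $s$-splits for some $s$.
\end{claim}

\begin{proof}[Proof of claim]
Let $P\times Q$ be generic with $q\in Q$, and let $b$ be the branch. The set
\[B:=\{v\mid \exists p\in P\ \exists q'\leq q\ \ (p,q')\Vdash v\in\dot b\}\]
contains $b$ and belongs to $W[P]$. As $T$ has no cofinal branch in $W[P]$, above each node of $b$ there is a node of $B\setminus b$. So in $W[Q]$ we can choose, for each $\alpha<\delta$, conditions $p_\alpha\in\bP$ and $q_\alpha\leq q$ and a node $v_\alpha$ above level $\alpha$, such that $(p_\alpha,q_\alpha)\Vdash v_\alpha\in\dot b$ over $W$, while over $W[Q]$
\[p_\alpha\Vdash\text{``$v_\alpha\notin\dot b$, and the predecessor of $v_\alpha$ on level $\alpha$ is in $\dot b$''}.\]
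If the level of $v_\alpha$ is below $\beta$, then any common extension of $p_\alpha$ and $p_\beta$ forces $v_\alpha$ and $v_\beta$ to be incomparable. This fact is absolute to $W$.

Since $\delta$ is regular in $W[Q]$, unboundedly many $p_\alpha$ have the same stem $s$. Choose $\varepsilon$ of these indices, each above the levels of the nodes chosen before. The resulting sequence of triples lies in $W$ and shows that $q$ $s$-splits.
\end{proof}

Next, there are $s$ and $q^*$ such that every $q\leq q^*$ $s$-splits. If not, a generic $Q$ contains for each $s$ a condition $q^s$ that does not $s$-split. The sequence of the $q^s$ is in $W$, so some $q$ forces them all into $Q$. By the claim, $q$ $s$-splits for some $s$. Extending each witness $q_i$ below $q^s$ shows that $q^s$ $s$-splits, a contradiction.

Build conditions $q_\sigma$ for $\sigma\in\varepsilon^{\leq\mu}$, starting with $q_\emptyset:=q^*$ and taking lower bounds at limits. At successors let $\langle p_{\sigma^\frown i},q_{\sigma^\frown i},v_{\sigma^\frown i}\mid i<\varepsilon\rangle$ witness that $q_\sigma$ $s$-splits. As $\varepsilon^{<\mu}=\varepsilon$, all these nodes lie below some level $\beta<\delta$.

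For $f\colon\mu\to\varepsilon$, the conditions $p_{f\res(\xi+1)}$ have a lower bound by (P2). Choose $p_f$ below it which, together with some extension of $q_f$, forces a node $w_f$ of level $\beta$ into $\dot b$. Then $p_f$ forces every $v_{f\res(\xi+1)}$ to lie below $w_f$. As $\varepsilon^\mu>\varepsilon$, there are $f\neq f'$ such that $w_f=w_{f'}$ and $p_f,p_{f'}$ have the same stem. Let $\xi$ be least with $f(\xi)\neq f'(\xi)$. A common extension of $p_f$ and $p_{f'}$ forces that $v_{f\res(\xi+1)}$ and $v_{f'\res(\xi+1)}$ are incomparable predecessors of $w_f$, which is impossible.
\end{proof}

\section{The main forcing}\label{construction}

We use Mitchell's collapses, presented through terms as in \cite{Abr}.

\begin{defi}
In $V$, let $\bU$ consist of the partial functions $r$ on $[\delta,\lambda)$ with $|\dom(r)|<\delta$ such that each $r(\alpha)$ is a nice $\bA_\alpha$-name for a condition in $\Col(\delta,\alpha)$. Put $r'\leq r$ if $\dom(r')\supseteq\dom(r)$ and $\Vdash_{\bA_\alpha}r'(\alpha)\supseteq r(\alpha)$ for all $\alpha\in\dom(r)$.

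Let $G_0:=G\res\lambda$. In $V[G_0]$ define
\[r^G:=\bigcup_{\alpha\in\dom(r)}\{\alpha\}\times r(\alpha)^{G\res\alpha},\qquad \bK:=(\{r^G\mid r\in\bU\},\supseteq).\]
The main forcing is $\bA_\Theta*(\dot\bK\times\dot\bS)$.
\end{defi}

Let $K\times S$ be $\bK\times\bS$-generic over $V[G]$, and put $W:=V[G][K]$. The final model is $W[S]$.

\begin{prop}\label{terms}\leavevmode
\begin{enumerate}
\item In $V$, $\bU$ is $\delta$-directed closed, $\lambda$-cc and of size $\lambda$.
\item The map $r\mapsto r^G$ is a projection from $\bU$ onto $\bK$.
\item Let $\bD$ be $\delta$-cc in $V[G_0]$. Then $\bD$ stays $\delta$-cc after forcing with $\bU$ or $\bK$, and neither of these adds $\varepsilon$-sequences of ordinals over $V[G_0]^{\bD}$.
\item In $W$, the quotient $\bQ:=\{r\in\bU\mid r^G\in K\}$ is $\mu^+$-closed and adds no $\varepsilon$-sequences of ordinals.
\end{enumerate}
\end{prop}

\begin{proof}
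(1) Names for unions give lower bounds. There are fewer than $\lambda$ choices for each $r(\alpha)$, so the $\Delta$-system lemma gives the chain condition.

(2) The map preserves the order. Suppose that $r_1^G\supseteq r^G$, and pad $r$ and $r_1$ with empty conditions so that their domains agree. Let $r_2(\alpha)$ name $r_1(\alpha)$ if this extends $r(\alpha)$, and $r(\alpha)$ otherwise. Then $r_2\leq r$ and $r_2^G=r_1^G$.

(3) Apply Easton's lemma in $V$ to the $\delta$-cc poset $\bA_\lambda*\dot\bD$ and the $\delta$-closed poset $\bU$. The statements about $\bK$ follow by (2).

(4) A $\bQ$-generic extension of $W$ is a $\bU$-generic extension of $V[G]$. By (3) with $\bD=\bA_{[\lambda,\Theta)}$, it has the same $\varepsilon$-sequences as $V[G]$. It follows also that a decreasing sequence $\langle r_i\rangle$ in $\bQ$ of length at most $\mu$ lies in $V[G]$, and hence in $V$. Names for unions give a lower bound $r\in\bU$ with $r^G=\bigcup_i r_i^G$. Some $k\in K$ forces all the $r_i^G$ into $K$. Since $\bK$ is separative, $k\supseteq r^G$. So $r\in\bQ$.
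\end{proof}

Below, $U$ denotes a $\bQ$-generic filter over $W[S]$, so that $W[U]=V[G][U]$. By (3), the models $V[G][S]\subseteq W[S]\subseteq V[G][U][S]$ have the same $\varepsilon$-sequences of ordinals. Since $\bA_\Theta\times\bU$ is $\kappa$-directed closed, $\kappa$ is supercompact in $V[G][U]$.

\begin{prop}\label{cardinals}
$W[S]$ satisfies clauses (1)--(3) of Theorem~\ref{main}.
\end{prop}

\begin{proof}
The model $V[G][U][S]$ is a $\delta$-cc extension of $V[U]$. So $\delta$ and all cardinals and cofinalities ${\geq}\lambda$ are preserved in it, and hence in $W[S]$. Since $S$ collapses $\varepsilon$ to $\kappa$ and $K$ collapses each $\alpha\in[\delta,\lambda)$ to $\delta$, we get $\kappa^+=\delta$ and $\kappa^{++}=\lambda$.

The other assertions can be checked in $V[G][S]$. Clause (1) is Theorem~\ref{sinapova}(3). In $V[G]$ we have $2^\kappa=\Theta$, and $\bS$ is $\delta$-cc of size at most $2^\varepsilon=\Theta$. So there are only $\Theta^\varepsilon=\Theta$ nice $\bS$-names for subsets of $\kappa$.
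\end{proof}

\begin{prop}\label{scales}
In $W[S]$ there is a very good scale at $\kappa$. Some condition in $\bS$ forces over $W$ that there is also a bad scale at $\kappa$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{transfer} with all $\tau_\xi=\delta$. The constant functions $c_\alpha$, for $\alpha<\delta$, are cofinal in $\Pi$, so $\langle c^*_\alpha\mid\alpha<\delta\rangle$ is a scale in $V[G][S]$, and hence in $W[S]$. If $\alpha<\delta$ has cofinality above $\mu$ in $W[S]$, then it has cofinality below $\kappa$ in $V[G]$. Lemma~\ref{transfer}(1), applied to a club of $\alpha$ in $V[G]$ of size less than $\kappa$, shows that $\alpha$ is very good.

Since $\varepsilon^\mu=\delta$, there is in $V$ a scale $\vec e=\langle e_\alpha\mid\alpha<\delta\rangle$ in $\prod_\xi\kappa_{\xi+1}$. The models from $V$ to $V[G][U]$ have the same ${<}\kappa$-sequences. So $\vec e$ is a scale in all of them, with the same bad points of cofinality below $\kappa$. We recall Shelah's proof that these points are stationary. In $V[G][U]$ let $j$ be a $\delta$-supercompactness embedding with critical point $\kappa$, and let $\gamma:=\sup j[\delta]$. In the target model $\gamma$ has cofinality $\delta<j(\kappa)$, and $\gamma\in j(C)$ for every club $C\subseteq\delta$. If $\gamma$ were good, then $j(\vec e)$ would be strongly increasing on $j[Z]$ for some unbounded $Z\subseteq\delta$. For large $\xi$ the map $\alpha\mapsto e_\alpha(\xi)$ would then inject $Z$ into $\kappa_{\xi+1}$, which is absurd. So $\gamma$ is bad, and stationarity follows by elementarity.

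Thus for some regular $\theta\in(\mu,\kappa)$ the set $\Sigma$ of bad points of cofinality $\theta$ is stationary in $W$. It stays stationary in $W[S]$ by the $\delta$-cc. Work below a condition forcing $\kappa_{x_0}>\theta$, so that no subsets of $\theta$ are added. Lemma~\ref{transfer} with $\tau_\xi=\kappa_{\xi+1}$ gives a scale $\langle e^*_\alpha\mid\alpha<\delta\rangle$ in $W[S]$. Suppose that some $\alpha\in\Sigma$ is good for it. Take a cofinal $Z\subseteq\alpha$ in $V$ of order type $\theta$, and a witness $Z'\subseteq Z$. Then $Z'\in V$, and by Lemma~\ref{transfer}(1) the scale $\vec e$ is strongly increasing on $Z'$. This contradicts $\alpha\in\Sigma$.
\end{proof}

\section{$\TP(\kappa^{++})$ holds}\label{double}

The model $W[S]$ is an extension of $V[G_0][K]$ by $\bA_{[\lambda,\Theta)}*\dot\bS$, which is a $\delta$-cc poset of $V[G_0]$. So $\TP(\kappa^{++})$ follows from the next proposition. It is the analogue of \cite[Theorem 3.2]{HS} for our collapses, and we follow the proof given there.

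\begin{prop}\label{tplambda}
If $\bD$ is a $\delta$-cc poset in $V[G_0]$, then $\bD$ forces $\TP(\lambda)$ over $V[G_0][K]$.
\end{prop}

\begin{proof}
Otherwise, restricting $\bD$, we may assume that it forces $\dot T$ to be a $\lambda$-Aronszajn tree, where $\dot T$ is a nice name. By Proposition~\ref{terms}(3), every antichain of $\bD$ in $V[G_0][K]$ has size less than $\delta$ and lies in $V[G_0]$.

We may also assume that the underlying set of $\bD$ is contained in $\lambda$. Indeed, $\dot T$ mentions at most $\lambda$ conditions, and $|\bK|=\lambda=\lambda^{<\delta}$ in $V[G_0]$. So in $V[G_0]$ these conditions are covered by an elementary submodel $Z$ of a large $H(\chi)$, of size $\lambda$ and closed under ${<}\delta$-sequences, with $\bD\in Z$. Each maximal antichain of $\bD\cap Z$ belongs to $Z$, and so it is maximal in $\bD$. Thus $\bD\cap Z$ is a regular subposet, and it too forces $\dot T$ to be Aronszajn.

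In $V$, take a transitive $N\prec H(\lambda^+)$ of size $\lambda$ and closed under ${<}\lambda$-sequences. Let it contain $\bU$, an $\bA_\lambda$-name $\dot\bD$ for $\bD$ that is forced to be $\delta$-cc, and a name for $\dot T$. By weak compactness there is an elementary $j\colon N\to M$ with critical point $\lambda$, where $M$ is transitive and closed under ${<}\lambda$-sequences. The poset $j(\bA_\lambda*\dot\bD)$ is $\delta$-cc in $M$, and hence in $V$. Therefore
\[\bE:=\bA_{[\lambda,j(\lambda))}*j(\dot\bD)\]
is $\delta$-cc in $V[G_0]$, and so in $V[G_0][K]$. Define $\bU'$ in $V[G_0]$ as $\bU$ was defined in $V$, using coordinates $\alpha\in[\lambda,j(\lambda))$ and $\bA_{[\lambda,\alpha)}$-names. It is $\delta$-closed in $V[G_0]$, and so in $V[G_0][K]$.

Let $(G'*D')\times U'$ be $\bE\times\bU'$-generic over $V[G_0][K]$. We lift $j$ in three steps. First, it lifts to $N[G_0]\to M[G_0\times G']$.

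Second, $j$ fixes $\bK$ pointwise, and $j(\bK)\cong\bK\times\bK'$, where $\bK'$ is the part on the coordinates $[\lambda,j(\lambda))$. The members of $\bK'$ are exactly the evaluations by $G'$ of the members of $\bU'$. This uses the closure of $M$, the factorization $\bA_\alpha\cong\bA_\lambda\times\bA_{[\lambda,\alpha)}$, and the fact that a domain of size less than $\delta$ in $V[G_0]$ is covered by one in $V$. As in Proposition~\ref{terms}(2), $U'$ projects to a generic $K'\subseteq\bK'$. So $j$ lifts to $N[G_0][K]$, with $j(K)=K\times K'$.

Third, each maximal antichain of $\bD$ lies in $N[G_0]$ and is fixed by $j$, so it is maximal in $j(\bD)$. Hence $D:=D'\cap\bD$ is generic over $V[G_0][K]$, and $j$ lifts to $N[G_0][K][D]$.

Let $T:=\dot T^D$. The predecessors of a node on level $\lambda$ of $j(T)$ form a cofinal branch of $T$ in $V[G_0][K][G'*D'][U']$. But $V[G_0][K][G'*D']$ is a $\delta$-cc extension of $V[G_0][K][D]$, so $T$ is Aronszajn there by Lemma~\ref{kurepa}. By Lemma~\ref{silver}, applied in $V[G_0][K]$, it remains Aronszajn after adding $U'$. This is a contradiction.
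\end{proof}

\section{$\TP(\kappa^+)$ holds}\label{first}

Call an ideal on $\delta$ \emph{saturated} if it is proper, contains the bounded sets, and admits no $\kappa^+$ pairwise disjoint positive sets. Such an ideal can be copied to any unbounded subset of $\delta$ along its increasing enumeration.

\begin{theo}\label{criterion}
Let $\cof(\varepsilon)=\mu<\kappa<\varepsilon$ and $\delta=\varepsilon^+$. Assume that
\begin{itemize}
\item[(a)] there is a uniform $\mu^+$-complete ultrafilter on $\delta$;
\item[(b)] for each $\chi<\varepsilon$ there is a $\chi^+$-complete saturated ideal on $\delta$.
\end{itemize}
Then every poset with stems forces that each tree of height $\delta$ with levels of size at most $\kappa$ has a cofinal branch.
\end{theo}

\begin{proof}
Let $p$ force that $\dot T$ is such a tree, and work below $p$ throughout. It is enough to find one condition that forces a cofinal branch. For a stem $s$, write $u<_sv$ if some condition with stem $s$ forces $u<_{\dot T}v$. By (P2), each $<_s$ is a tree order on $\delta$.

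\begin{claim}\label{narrow}
There are $\xi^*<\mu$ and an unbounded $X\subseteq\delta$ such that, for all $\alpha<\beta$ in $X$, we have $\langle\alpha,\zeta\rangle<_s\langle\beta,\zeta'\rangle$ for some $\zeta,\zeta'<\kappa$ and some stem $s$ of length $\xi^*$.
\end{claim}

\begin{proof}[Proof of claim]
For $\alpha<\gamma<\delta$, let $\dot n_{\alpha\gamma}$ name the least length of a condition in the generic filter that decides the predecessor of $\langle\gamma,0\rangle$ on level $\alpha$. There are only $\mu$ possible values. So by (P4) and (P2), some $p_{\alpha\gamma}\leq^*p$ forces $\dot n_{\alpha\gamma}$ to have a value $n(\alpha,\gamma)$. For each $\alpha$, the function $\gamma\mapsto n(\alpha,\gamma)$ is constant on a set in the ultrafilter from (a). Choose an unbounded set $X$ of $\alpha$'s for which this constant has the same value $\xi^*$.

Given $\alpha<\beta$ in $X$, pick $\gamma>\beta$ with $n(\alpha,\gamma)=n(\beta,\gamma)=\xi^*$. By (P2), some generic filter contains $p_{\alpha\gamma}$ and $p_{\beta\gamma}$. So there are two compatible conditions of length $\xi^*$ deciding the predecessors of $\langle\gamma,0\rangle$ on levels $\alpha$ and $\beta$. By (P3) they have a common extension of length $\xi^*$, and it forces the first predecessor to lie below the second.
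\end{proof}

\begin{claim}
For some stem $s$ there is an unbounded $<_s$-chain $C\subseteq\delta$.
\end{claim}

\begin{proof}[Proof of claim]
By (P1), the number $\chi$ of triples $(s,\zeta,\zeta')$ as in Claim~\ref{narrow} is less than $\varepsilon$. Fix a $\chi^+$-complete saturated ideal on $X$. For each $\alpha\in X$ there is a triple for which
\[X_\alpha:=\{\beta\in X\mid\langle\alpha,\zeta\rangle<_s\langle\beta,\zeta'\rangle\}\]
is positive. One triple works for all $\alpha$ in an unbounded set $Y$. If $\langle\alpha,\zeta\rangle$ and $\langle\alpha',\zeta\rangle$ are $<_s$-incomparable, then $X_\alpha\cap X_{\alpha'}=\emptyset$. So $\{\langle\alpha,\zeta\rangle\mid\alpha\in Y\}$ has no $<_s$-antichain of size $\kappa^+$, and Lemma~\ref{kurepa}(2) applies.
\end{proof}

So far each \emph{pair} from $C$ has its own condition forcing it to be comparable. The last step finds one condition for each \emph{node}.

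\begin{claim}
There are conditions $p_u$, for $u$ in a final segment of $C$, such that for $u<u'$ every common extension of $p_u$ and $p_{u'}$ forces $u<_{\dot T}u'$.
\end{claim}

\begin{proof}[Proof of claim]
For each $\xi<\mu$ fix a saturated ideal $I_\xi$ on $C$ whose completeness exceeds the number of stems of length $\xi$. For a stem $t$ and $u\in C$, put
\[A_t(u):=\{v\in C\mid u<_tv\},\qquad C_t:=\{u\in C\mid A_t(u)\notin I_{\ell(t)}\}.\]
The set $C_t$ is downward closed in $(C,<_t)$. It has no $<_t$-antichain of size $\kappa^+$, since incomparable nodes have disjoint sets $A_t(u)$. Apply Lemma~\ref{kurepa}(1) to each $(C_t,<_t)$. There are at most $\varepsilon$ stems, so we can take $u^*\in C$ above all the resulting bounds. Then
\begin{equation}\label{chain}
C_t\cap A_t(u^*)\text{ is a $<_t$-chain, for every stem $t$.}
\end{equation}

Let $u\in C$ be above $u^*$. For each $\xi<\mu$, the union of the sets $A_t(u)$ with $\ell(t)=\xi$ and $u\notin C_t$ belongs to $I_\xi$. Choose $v_\xi\in C$ above $u$ and outside this union. Thus, for every stem $t$,
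\[u<_tv_{\ell(t)}\ \Longrightarrow\ u\in C_t.\]
Since $C$ is a $<_s$-chain, (P2) gives a condition $p_u$ that forces
\[u^*<_{\dot T}u<_{\dot T}v_\xi\quad\text{for all }\xi<\mu.\]
If $t$ is the stem of any extension of $p_u$, then $u^*<_tu<_tv_{\ell(t)}$, and so $u\in C_t\cap A_t(u^*)$.

Now let $u<u'$, and let $q\leq p_u,p_{u'}$ have stem $t$. By \eqref{chain} we have $u<_tu'$. By (P2), $q$ is then compatible with a condition forcing $u<_{\dot T}u'$. The same applies to every extension of $q$, so $q$ forces $u<_{\dot T}u'$.
\end{proof}

The nodes $u$ for which $p_u$ is in the generic filter form a chain of $T$. If this chain were forced to be bounded, the $\delta$-cc would give a single bound in the ground model, and any $p_u$ with $u$ above that bound would refute it. So some condition forces a cofinal branch.
\end{proof}

The hypotheses are supplied by Prikry's well-known argument that a measure generates a saturated ideal after forcing with a small chain condition.

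\begin{lemma}\label{ideals}
Hypotheses (a) and (b) of Theorem~\ref{criterion} hold in $V[G][U]$.
\end{lemma}

\begin{proof}
Clause (a) holds because $\kappa$ is supercompact there. For (b), fix $\xi<\mu$. By indestructibility $\kappa_{\xi+1}$ is supercompact in $V[U]$, so this model has a uniform $\kappa_{\xi+1}$-complete ultrafilter $\cF$ on $\delta$. In $V[U][G]$, let $I$ consist of the subsets of $\delta$ that are disjoint from some member of $\cF$. Since $\bA_\Theta$ is $\kappa^+$-cc in $V[U]$, each family of fewer than $\kappa_{\xi+1}$ members of $\cF$ is covered by such a family in $V[U]$. So $I$ is $\kappa_{\xi+1}$-complete.

Suppose that $a\in G$ forces $\langle\dot X_i\mid i<\kappa^+\rangle$ to be pairwise disjoint subsets of $\delta$. By the chain condition we can choose in $V[U]$, for each $\beta<\delta$, an index $i(\beta)$ with $a\Vdash\beta\notin\dot X_{i(\beta)}$. This function has a constant value $i$ on a set in $\cF$, and then $X_i\in I$.
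\end{proof}

\begin{prop}\label{tpdelta}
$\bS$ forces $\TP(\kappa^+)$ over $W$.
\end{prop}

\begin{proof}
Suppose that $p$ forces over $W$ that $\dot T$ is a $\kappa^+$-Aronszajn tree. By Lemma~\ref{stems}, $\bS$ is a poset with stems both in $W$ and in its $\bQ$-generic extension $V[G][U]$. By Theorem~\ref{criterion} and Lemma~\ref{ideals}, $p$ forces over $V[G][U]$ that $\dot T$ has a cofinal branch. But $\varepsilon^{<\mu}=\varepsilon$ in $W$, so this contradicts Lemma~\ref{pullback} and Proposition~\ref{terms}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ be $\bS$-generic over $W$ and contain the condition given by Proposition~\ref{scales}. Then $W[S]$ satisfies (5). It satisfies (1)--(3) by Proposition~\ref{cardinals} and Remark~\ref{konig}, and (4) by Propositions~\ref{tplambda} and~\ref{tpdelta}.
\end{proof}

\end{document}
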